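\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\plim}{\xrightarrow{\mathcal P}}
\newcommand{\dlim}{\xrightarrow{\mathcal L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Change point detection in autoregressive models with no moment or stationarity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tests for a change in the coefficients of an autoregression of order $p$ when nothing is known about its characteristic roots or about the heaviness of the tails of its innovations. Akashi, Dette and Liu derived a Brownian limit for a trimmed empirical likelihood ratio statistic in the stationary, strongly mixing case. We construct an empirical likelihood ratio statistic from products of residual signs and prove that it has the distribution free form of this limit for every coefficient vector. Stable, unit and explosive roots may occur in any combination and with any multiplicity, the convergence is uniform over bounded sets of coefficients, and not even a logarithmic moment is required. No fixed fraction of the sample has to be trimmed, and the unweighted statistic satisfies a Darling--Erd\H{o}s theorem. We also show that the tests attain the minimax detection rate up to a logarithmic factor. For innovations with tail index $\alpha<2$ this rate is $n^{-1/\alpha}$.
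\end{abstract}

\section{Introduction}

Testing whether the parameters of a time series stay constant is a classical subject, which goes back to \cite{page} [see \cite{ch} and \cite{ah} for surveys]. For autoregressive models the standard tools are likelihood ratio statistics [see \cite{dhy}] and CUSUM statistics of residuals or of quantile scores [see \cite{bai} and \cite{qu}]. Their theory is developed under conditions of two kinds. The process has to be stable, and the innovations or regressors must have some moments. Price series and other data with bubbles or extreme observations may violate both.

The moment conditions were removed by \cite{adl}, who combined empirical likelihood [see \cite{owen}] with the self-weights of \cite{ling}. Their main result, Theorem 3.2, gives the null limit of an empirical likelihood ratio (ELR) statistic as a functional of Brownian motion. It requires that all roots are stable, that the scores are strongly mixing, and that a fixed fraction of the sample is trimmed at each end. \cite{pgn} gave an extreme value limit for an ELR statistic with less trimming, but for stationary processes with four moments.

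Stationarity has been removed in other settings. \cite{ht} obtained weighted Brownian bridge and Darling--Erd\H{o}s limits which hold whether or not the process is stationary, and \cite{htv} treated the corresponding likelihood ratio statistic. These papers concern random coefficient models of order one. The theorems of \cite{ht} assume four moments and a coefficient with positive variance, which excludes the ordinary autoregression. \cite{ns} justified the CUSUM of squares test for non-stationary autoregressions, and this test rests on second moments by construction. \cite{fry} gave sign-based inference without moments for changes in a piecewise constant median. We are not aware of a test for the coefficients of an AR($p$) model whose null limit is free of both kinds of conditions.

This paper provides such a test. We take lagged residual signs as instruments and leave the common mean of the moment function unspecified. The error from estimating the coefficients then produces a drift which is linear in time, whatever the roots are, and a linear drift cancels in a comparison of two subsamples. As a consequence, the limit of \cite{adl} holds in its distribution free form, uniformly over any bounded set of coefficients. This includes repeated and complex unit roots, roots local to unity, and mildly or strictly explosive roots. No mixing condition is needed, and the trimming can be reduced to a power of $\log n$. The tests adapt to the tails of the innovations and detect changes of nearly minimal size. In return we ask for slightly more smoothness of the distribution function at the median and, in the explosive case only, for a mild bound on the density.

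Several ingredients have a history. Products of lagged signs are classical in tests of serial dependence [see \cite{duf} and \cite{bst}], and the cancellation of a linear drift is familiar from stationary models [see \cite{bai}]. Our preliminary estimator is related to the regression depth of \cite{rh}. Rejecting when no parameter fits the residual signs is in the spirit of \cite{fry}, and it acts as a power enhancement in the sense of \cite{fly}. In the proofs we separate explosive from non-explosive roots, as in \cite{lw} and \cite{sr}, and we use the idea of sample compression due to \cite{litw}. The main new step is a bound on the cancellation which can occur within a linear combination of lagged observations (Lemma \ref{lem:terms}). It makes martingale inequalities applicable although the regressors may grow arbitrarily fast.

Section \ref{sec2} describes the model and the statistics, and Section \ref{sec3} states the results on estimation, null distribution and power. In Section \ref{sec4} we show that the limit theorem for the self-weighted statistic fails for explosive processes, so that a modification is necessary. All proofs are collected in Section \ref{sec5}.

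\section{Change point tests using empirical likelihood and residual signs}\label{sec2}

We write $\plim$ and $\dlim$ for convergence in probability and in law, and w.p.a.1 for ``with probability approaching one''. A prime denotes transposition and $\|\cdot\|$ is the Euclidean or Frobenius norm. Intervals of time consist of integers, and $|I|$ is the number of elements of $I$. Put $\sgn(x)=1$ for $x>0$ and $\sgn(x)=-1$ otherwise, and let $\chi(x)=\max\{-1,\min(x,1)\}$.

We observe $y_{1-p},\dots,y_n$ from the model
\begin{equation}\label{model}
y_t=\begin{cases}X_{t-1}'\theta_1+e_t&(1\le t\le k^*),\\ X_{t-1}'\theta_2+e_t&(k^*<t\le n),\end{cases}
\end{equation}
where $X_{t-1}=(y_{t-1},\dots,y_{t-p})'$ and $e_1,e_2,\dots$ are i.i.d.\ with a fixed distribution function $F$ and median zero. The hypotheses are
\[
H_0:\theta_1=\theta_2=\beta_0\quad\text{against}\quad H_1:\theta_1\ne\theta_2,
\]
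with $\beta_0$ and $k^*$ unknown. The \emph{roots} of $\theta=(\theta^{(1)},\dots,\theta^{(p)})'$ are the zeros of $z^p-\theta^{(1)}z^{p-1}-\dots-\theta^{(p)}$. A root is \emph{explosive} if its modulus exceeds one.

Let $s_t(\beta)=\sgn(y_t-X_{t-1}'\beta)$ for $t\ge1$ and $s_t(\beta)=1$ for $t\le0$. \cite{adl} multiply $s_t(\beta)$ by a self-weighted function of $X_{t-1}$. We fix an integer $m\ge p$ and use instead
\[
g_t(\beta)=s_t(\beta)\big(s_{t-1}(\beta),\dots,s_{t-m}(\beta)\big)'.
\]

The coefficient is estimated once, from the whole sample. Let $R_n$ and $k_n$ be positive integers, and let $\mathcal I_n$ consist of the intervals $(0,N]$ and $(n-N,n]$ with $N=\lfloor2^{-i}n\rfloor\ge k_n$, $i=0,1,\dots$. For $v\in\R^p$ put
\[
V_I(v)=\sum_{t\in I}\chi(v'X_{t-1})^2 .
\]
Let $\B_n$ be the set of all $\beta\in\R^p$ such that
\begin{equation}\label{Bn}
\sum_{t\in I}\chi(v'X_{t-1})\,s_t(\beta)\le R_n^{3/4}(\log n)^{1/4}
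\quad\text{whenever } I\in\mathcal I_n\text{ and }V_I(v)\le R_n .
\end{equation}
Thus $\B_n$ contains the coefficients at which a whole family of self-weighted scores is small. If $\B_n\neq\emptyset$, let $\hat\beta_n$ be any measurably chosen element, and write $\hat g_t=g_t(\hat\beta_n)$.

For an interval $I$ and $\mu\in[-1,1]^m$, the negative logarithm of the ELR is
\begin{align}
l_I(\mu)&=-\log\sup\Big\{\prod_{t\in I}|I|v_t:\ v_t\ge0,\ \sum_{t\in I}v_t=1,\ \sum_{t\in I}v_t\hat g_t=\mu\Big\}\notag\\
&=\sup_\lambda\sum_{t\in I}\log\{1+\lambda'(\hat g_t-\mu)\}.\label{dual}
\end{align}
The second line is the usual Lagrange dual, in which $\lambda$ ranges over the vectors that make all arguments of the logarithm positive. We set
\[
P_{n,k}=\inf_{\mu\in[-1,1]^m}\{l_{(0,k]}(\mu)+l_{(k,n]}(\mu)\},
\]
and $P_{n,k}=\infty$ if $\B_n=\emptyset$. Given a weight function $h$ and constants $0\le r_1<r_2\le1$, the test statistics are
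\begin{equation}\label{stat}
T_n=2\max_{k_n\le k\le n-k_n}P_{n,k},\qquad
\tilde T_n=2\max_{\substack{k_n\le k\le n-k_n\\ r_1n\le k\le r_2n}}h\Big(\frac kn\Big)P_{n,k}.
\end{equation}
The choice $r_1=0$, $r_2=1$ is permitted.

\begin{remark}
By the Tarski--Seidenberg theorem, \eqref{Bn} is a semi-algebraic condition on $\beta$ and the data, so a measurable choice of $\hat\beta_n$ exists. Our results hold for every such choice. In particular, any familiar estimator may be used whenever it satisfies \eqref{Bn}. The results are asymptotic, and we do not study fast algorithms or the choice of $R_n$ and $k_n$ in small samples.
\end{remark}

\section{Main results}\label{sec3}

The coefficients, the change point and the law of $X_0$ may depend on $n$. We work under the following conditions.

\begin{assumption}\label{a1}
There is a constant $K>0$ with $\|\theta_1\|,\|\theta_2\|\le K$. The initial vector $X_0$ is independent of $(e_t)_{t\ge1}$, and $\|X_0\|\le n^K$ w.p.a.1.
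\end{assumption}

\begin{assumption}\label{a2}
$F$ is continuous, and $F(x)=\frac12+f_0x+O(|x|^{1+\kappa})$ as $x\to0$, for some $f_0>0$ and $\kappa\in(0,1/2]$.
\end{assumption}

\begin{assumption}\label{a3}
If $\theta_1$ or $\theta_2$ has an explosive root, then $F$ has a density $f$ with $\sup_x|x|f(x)<\infty$.
\end{assumption}

\begin{assumption}\label{a4}
$R_n/\log n\to\infty$ and $\log k_n/\log n\to0$. For large $n$, $R_n\le(\log n)^2$ and $k_n\ge(\log n)^{4/\kappa}$.
\end{assumption}

Assumption \ref{a1} covers fixed as well as stationary initial values. Assumption \ref{a3} holds for every bounded density with eventually monotone tails. It therefore allows arbitrarily heavy tails, including $\E\log(1+|e_1|)=\infty$. The choice $k_n=\lceil\exp\sqrt{\log n}\,\rceil$ is valid for every $\kappa$.

The tails enter the rates through the function
\[
\nu(x)=\E\min(1,x^2e_1^2).
\]
We always have $\nu(x)\ge\nu(1)x^2$ for $|x|\le1$. If $P(|e_1|>x)$ is of exact order $x^{-\alpha}$ with $0<\alpha<2$, then $\nu(x)$ is of exact order $|x|^\alpha$ as $x\to0$. Our first result describes the accuracy of $\hat\beta_n$.

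\begin{theorem}\label{thm1}
Let Assumptions \ref{a1}--\ref{a4} and $H_0$ hold. There is a constant $C$ such that, w.p.a.1, $\beta_0\in\B_n$ and every $\beta\in\B_n$ satisfies
\[
V_{(0,n]}(\beta-\beta_0)\le R_n,\qquad \nu(\|\beta-\beta_0\|)\le CR_n/n .
\]
\end{theorem}

For the weighted statistic we need one more condition. It holds for $h(r)=\{r(1-r)\}^a$ with any $a>0$. If $0<r_1<r_2<1$, only the values of $h$ on $[r_1,r_2]$ matter.

\begin{assumption}\label{a5}
$h$ is positive and continuous on $(0,1)$, and $h(r)\log\log\frac1{r(1-r)}\to0$ as $r\to0$ and as $r\to1$.
\end{assumption}

Put $\xi_t=\sgn(e_t)$, and extend this sequence to $t\le0$ by independent fair signs. Define
\[
\zeta_t=\xi_t(\xi_{t-1},\dots,\xi_{t-m})',\qquad S_k=\sum_{t=1}^k\zeta_t,\qquad
Z_{n,k}=\frac n{k(n-k)}\Big\|S_k-\frac knS_n\Big\|^2 .
\]
The joint law of the $Z_{n,k}$ depends only on $n$ and $m$. Finally, let
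\[
a(x)=(2\log x)^{1/2},\qquad b(x)=2\log x+\frac m2\log\log x-\log\Gamma(m/2).
\]

\begin{theorem}\label{thm2}
Let Assumptions \ref{a1}--\ref{a5} and $H_0$ hold. Then
\begin{equation}\label{approx}
\max_{k_n\le k\le n-k_n}|2P_{n,k}-Z_{n,k}|\plim0 .
\end{equation}
Moreover, with $B$ an $m$-dimensional standard Brownian motion,
\begin{equation}\label{weak}
\tilde T_n\dlim T:=\sup_{r_1<r<r_2}\frac{h(r)}{r(1-r)}\|B(r)-rB(1)\|^2,
\end{equation}
and for every $x\in\R$
\begin{equation}\label{de}
P\big(a(\log n)T_n^{1/2}-b(\log n)\le x\big)\to\exp(-2e^{-x}).
\end{equation}
\end{theorem}

The variable $T$ is the limit in Theorem 3.2 of \cite{adl} with their nuisance matrix $Q$ equal to zero. We obtain two tests by rejecting $H_0$ when $\tilde T_n$, or $a(\log n)T_n^{1/2}-b(\log n)$, exceeds the appropriate quantile of its limit. Theorem \ref{thm2} holds along every bounded sequence of coefficients. Hence the rejection probabilities converge to the nominal level uniformly in $\|\beta_0\|\le K$.

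To describe the power, put $n^*=\min(k^*,n-k^*)$ and $\delta_n=\|\theta_1-\theta_2\|$.

\begin{theorem}\label{thm3}
Let Assumptions \ref{a1}--\ref{a5} and $H_1$ hold with $n^*\ge2k_n$. Suppose that the explosive roots of $\theta_2$, if any, are simple and at least $1/n$ apart.
\begin{enumerate}[label=(\roman*)]
\item If $n^*\nu(\delta_n)/R_n\to\infty$, then $T_n=\tilde T_n=\infty$ w.p.a.1.
\item If $n^*\delta_n^2/\log\log n\to\infty$, then $a(\log n)T_n^{1/2}-b(\log n)\plim\infty$.
\item If $r_1=0$, $r_2=1$, $\liminf n^*/n>0$ and $n\delta_n^2\to\infty$, then $\tilde T_n\plim\infty$.
\end{enumerate}
\end{theorem}

The condition in (i) is automatic for fixed $\theta_1\ne\theta_2$. The restriction on the roots of $\theta_2$ is used because the second regime may start from a very large value. No such restriction is placed on $\theta_1$, or on $\beta_0$ in Theorem \ref{thm2}. A standard Hellinger argument shows that, in the minimax sense, at most the factor $R_n$ can be removed from (i).

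\begin{theorem}\label{thm4}
Suppose that $F$ has a density with $\int\{\sqrt{f(x+z)}-\sqrt{f(x)}\}^2dx\le Cz^2$ for all $z$. Let $k^*\ge n/2$ and $n^*\nu(\delta_n)\to0$. Then the total variation distance between the laws of the sample under $\theta_1=\theta_2=0$ and under $\theta_1=0$, $\theta_2=(\delta_n,0,\dots,0)'$, with the same law of $X_0$, tends to zero.
\end{theorem}

For example, with tail index $\alpha<2$ both tests detect changes of larger order than $(R_n/n^*)^{1/\alpha}$, without knowledge of $\alpha$. For densities as in Theorem \ref{thm4}, no test detects all changes of smaller order than $(n^*)^{-1/\alpha}$.

\section{Comparison with the self-weighted test}\label{sec4}

The simulations of \cite{adl} show good power against a change to a unit root. One may therefore ask whether their statistic already has the limit \eqref{weak} for all coefficients. The answer is negative, even for Gaussian innovations.

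Take $p=1$ and the self-weight $1/|y_{t-1}|$, so that their moment function is $\frac12s_t(\beta)\sgn(y_{t-1})$. Let $l^{\rm sw}_I(\beta)$ be the negative logarithm of the ELR for the hypothesis that this function has mean zero on $I$. With $h\equiv1$, $0<r_1<r_2<1$ and a compact interval $\B$, their statistic, taken with the sign that makes it non-negative, is
\[
T_n^{\rm sw}=2\max_{r_1n\le k\le r_2n}\ \inf_{\beta\in\B}\{l^{\rm sw}_{(0,k]}(\beta)+l^{\rm sw}_{(k,n]}(\beta)\}.
\]

\begin{proposition}\label{prop}
Let $H_0$ hold with $y_0=1$, standard normal innovations and a fixed $\beta_0>1$ in the interior of $\B$. Then $T_n^{\rm sw}\dlim\sup_{r_1\le r\le r_2}B(r)^2/r$, where $B$ is a scalar standard Brownian motion.
\end{proposition}

This limit is the supremum of a squared stationary Ornstein--Uhlenbeck process over an interval of length $\log(r_2/r_1)$. The limit for $|\beta_0|<1$ is the supremum of the same process over an interval of the greater length $\log[r_2(1-r_1)/\{r_1(1-r_2)\}]$. The two laws are different.

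For stable roots, Theorem \ref{thm2} dispenses with the mixing condition and with the conditions on the self-weights in \cite{adl}. The only stronger requirement on the process is the rate $O(|x|^{1+\kappa})$ in Assumption \ref{a2}, where they assume $o(|x|)$.

\section{Proofs}\label{sec5}

We write $R=R_n$ and $L=\log n$, and take $n$ large. The letters $c$ and $C$ denote positive constants which depend only on $p,m,K,\kappa$ and $F$ and may change between occurrences. Note that $L\le R\le L^2$ and $k_n\ge L^8$.

A \emph{regime} is the interval $(0,n]$ under $H_0$, and either $(0,k^*]$ or $(k^*,n]$ under $H_1$. It is \emph{admissible} if it starts at $0$, or if the explosive roots of its coefficient $\theta$ are simple and at least $1/n$ apart. All regimes in Theorems \ref{thm1}--\ref{thm3} are admissible. Within a regime,
\[
X_t=AX_{t-1}+\iota e_t,\qquad\iota=(1,0,\dots,0)',
\]
where $A$ is the companion matrix of $\theta$. Its eigenvalues are the roots of $\theta$. For $u\in\R^p$ put
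\[
d_t=d_t(u)=u'X_{t-1},\qquad\psi_j=\psi_j(u)=u'A^{j-1}\iota ,
\]
so that $s_t(\theta-u)=\sgn(e_t+d_t)$ in the regime. Further, let $\gamma=2f_0$ and
\[
\omega(x)=\E\chi(x|e_1|),\qquad\mu_\theta(u)=\gamma\big(\omega(\psi_1),\dots,\omega(\psi_m)\big)' .
\]
The function $\omega$ is an increasing bijection from $\R$ to $(-1,1)$, and $\nu(x)$ increases with $|x|$. The definitions give
\begin{equation}\label{nu}
\begin{gathered}
\omega(x)^2\le\nu(x),\qquad\nu(1)\chi(x)^2\le\nu(x),\qquad\nu(\lambda x)\le\lambda^2\nu(x)\quad(\lambda\ge1),\\
|\nu(x)-\nu(z)|\le2|\omega(x)-\omega(z)| .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

The aim of the following lemmas is the uniform expansion in Lemma \ref{lem:unif}. Fix an admissible regime. We first record some linear algebra.

The matrix $(\iota,A\iota,\dots,A^{p-1}\iota)$ is triangular with unit diagonal and bounded entries, so its inverse is bounded. This has three consequences. First,
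\begin{equation}\label{upsi}
\|u\|\le C\max_{j\le p}|\psi_j(u)| .
\end{equation}
Second, every vector $x$ equals $Y(A)\iota$ for a polynomial $Y$ of degree less than $p$ whose coefficients are bounded by $C\|x\|$. Third, every polynomial $G$ in $A$ is a combination of $A^0,\dots,A^{p-1}$ with coefficients bounded by $C\|G\|$. Applying the last fact to $A^iG$, we see that the seminorm $|x|_u=\max_{0\le i<p}|u'A^ix|$ satisfies
\begin{equation}\label{semi}
|Gx|_u\le C\|G\|\,|x|_u\quad\text{for every polynomial $G$ in $A$.}
\end{equation}

Among the $p+1$ numbers $1+(2i+1)/n$, $0\le i\le p$, there is one, say $r_0$, which differs from the modulus of each root by at least $1/n$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $A$ for the roots inside and outside the circle $|z|=r_0$. If $\varphi$ is holomorphic near the roots, then
\begin{equation}\label{cauchy}
\varphi(A)=\frac1{2\pi\mathrm i}\oint\varphi(z)(z-A)^{-1}dz
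\end{equation}
is a polynomial in $A$. By Cramer's rule, $\|(z-A)^{-1}\|\le C\varepsilon^{-p}$ if $z$ is bounded and at distance at least $\varepsilon$ from the roots. Integration over $|z|=r_0$ and over a large fixed circle yields
\begin{equation}\label{powers}
\|A^i\Pi_-\|+\|A^{-i}\Pi_+\|\le Cn^p\qquad(0\le i\le n),
\end{equation}
where the inverse is taken on the range of $\Pi_+$.

\begin{lemma}\label{lem:expl}
The following event $\mathcal E$ occurs w.p.a.1. For all $s\le t$ in the regime there is a polynomial $G_{s,t}$ in $A$ such that
\[
A^{t-s}\Pi_+\iota e_s=G_{s,t}X_t,\qquad\|G_{s,t}\|\le n^C .
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $\Pi_+=0$. Otherwise Assumption \ref{a3} applies, and
\begin{equation}\label{anti}
P(|e_1-z|\le\varepsilon|e_1|)\le C\varepsilon\qquad(z\in\mathbb C,\ 0<\varepsilon\le1/2).
\end{equation}
Indeed, the event is null for $z=0$. For $z\ne0$ it confines $e_1$ to a set of length at most $4\varepsilon|z|$ on which $|e_1|\ge|z|/2$.

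Shift time so that the regime starts at $0$, and write $X_0=Y_0(A)\iota$. Then
\[
X_t=Y_t(A)\iota,\qquad Y_t(z)=z^tY_0(z)+\sum_{s=1}^te_sz^{t-s}.
\]
Let $\rho$ be a root with $|\rho|>r_0$. For $1\le s\le t$, the variable $\rho^{s-t}Y_t(\rho)-e_s$ is independent of $e_s$. We use \eqref{anti} with $\varepsilon=n^{-3}$ and a union bound over $s,t,\rho$. With probability $1-O(1/n)$,
\[
|Y_t(\rho)|\ge n^{-3}M_t(\rho),\qquad M_t(\rho):=\max_{1\le s\le t}|\rho|^{t-s}|e_s|>0,
\]
for all such $t$ and $\rho$. Put $\varphi(z)=e_sz^{t-s}/Y_t(z)$ near the roots outside $|z|=r_0$, and $\varphi=0$ near the others. Then $G_{s,t}=\varphi(A)$ satisfies the required identity, and $|\varphi(\rho)|\le n^3$.

If the explosive roots are simple and $1/n$ apart, the spectral projection of each root $\rho$ with $|\rho|>r_0$ has norm at most $Cn^p$ by \eqref{cauchy}. Hence $\|G_{s,t}\|\le Cn^{p+3}$.

In the remaining case no shift was made. Thus $\|X_0\|\le n^K$ and $|e_1|\ge1/n$ w.p.a.1, and the latter gives $|\rho|^{t-1}\le nM_t(\rho)$. On the disc $|z-\rho|\le1/n$ the derivative of $Y_t$ is therefore bounded by
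\[
Cn^2M_t(\rho)+Cn^{K+1}|\rho|^{t-1}\le Cn^{K+2}M_t(\rho).
\]
On the disc of radius $n^{-K-6}$ about $\rho$ it follows that $|Y_t(z)|\ge n^{-3}M_t(\rho)/2$ and $|\varphi(z)|\le Cn^3$. Integrating \eqref{cauchy} over the boundary of the union of these discs gives $\|G_{s,t}\|\le n^C$.
\end{proof}

Next let $I=(a,a+N]$ be an interval in the regime with $N\ge k_n$. Put $D=p(R+1)$, and divide $I$ into the two \emph{blocks} $(a,a+N-D]$ and $(a+N-D,a+N]$. For $t$ in a block $(b,\bar b]$ we have
\begin{equation}\label{terms}
d_t(u)=u'A^{t-1-b}X_b+\sum_{b<s<t}\psi_{t-s}(u)e_s .
\end{equation}
The right-hand side has at most $n$ terms, each linear in $u$.

\begin{lemma}\label{lem:terms}
There are an integer $M\le n^C$ and an event $\mathcal E_I$ of probability at least $1-CR^3/N$ with the following property. On $\mathcal E\cap\mathcal E_I$, for every $u$ with $V_I(u)\le R$ and every $t\in I$, at most one term in \eqref{terms} exceeds $M$ in absolute value.
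\end{lemma}

\begin{proof}
Shift time so that $a=0$.

\emph{Step 1: the event.} Choose $\sigma$ with $P(|e_1|>\sigma)=C_0R/N$, where the constant $C_0$ is fixed below. Since $R/N\to0$, we have $\sigma\ge c$. Call $s\in I$ \emph{big} if $|e_s|>\sigma$. Outside an event of probability $C\{ND(R/N)^2+DR/N\}\le CR^3/N$, the big times are more than $2D$ away from each other, from $0$ and from $N$.

Consider the disjoint windows $(\tau-p,\tau+p]\subset I$ with $\tau=p,3p,\dots$. Call a window \emph{clean} if $\tau$ is big and $|e_{\tau+i}|\le\sigma/(2p)$ for $0<|i|<p$. The windows are clean independently of each other, each with probability at least $cC_0R/N$. Fix $C_0$ so that the expected number of clean windows is at least $2R$. By Chernoff's inequality there are more than $R$ of them, outside an event of probability $e^{-R/4}\le1/n$. Let $\mathcal E_I$ be the event that both properties hold. From now on we work on $\mathcal E\cap\mathcal E_I$ and fix $u$ with $V_I(u)\le R$. At most $R$ times in $I$ have $|d_t|>1$.

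\emph{Step 2: the size of $u$.} Some clean window has $|d_t|\le1$ throughout. The model equation gives
\[
d_t-\sum_{i=1}^p\theta^{(i)}d_{t-i}=\sum_{i=1}^pu_ie_{t-i}\qquad(p<t\le N).
\]
Take $t=\tau+j$, where $|u_j|$ is maximal. The left-hand side is bounded by $C$, and the right-hand side has modulus at least $|u_j|\sigma/2$. Hence
\begin{equation}\label{usigma}
\|u\|\sigma\le C .
\end{equation}

\emph{Step 3: good times.} Any $D$ consecutive times in $I$, none of them big, contain $p$ consecutive times $t+1,\dots,t+p$ at which $|d_\cdot|\le1$. We then call $t$ \emph{good}. Since $d_{t+1+i}=u'A^iX_t+\sum_{l=1}^iu'A^{i-l}\iota e_{t+l}$, inequality \eqref{usigma} shows that
\begin{equation}\label{good}
|X_t|_u\le C\quad\text{for good }t .
\end{equation}
Put $x_0=X_0$ and $x_s=\iota e_s$ for $s\ge1$, so that $X_t=\sum_{s=0}^tA^{t-s}x_s$. In the next two steps we use \eqref{semi} and \eqref{powers} repeatedly.

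\emph{Step 4: the non-explosive part.} By \eqref{usigma},
\begin{equation}\label{minus1}
|A^i\Pi_-x_s|_u\le n^C\qquad(s\ge1\text{ not big},\ 0\le i\le n).
\end{equation}
If $s$ is big, there are good times $t_0\in[s-D-1,s)$ and $t_1\in[s,s+D)$, and $s$ is the only big time in $(t_0,t_1]$. We have
\[
A^{t_1-s}\Pi_-x_s=\Pi_-X_{t_1}-A^{t_1-t_0}\Pi_-X_{t_0}-\sum_{t_0<l\le t_1,\ l\ne s}A^{t_1-l}\Pi_-x_l .
\]
By \eqref{good} and \eqref{minus1}, the seminorm of this vector is at most $n^C$. The same holds for $s=0$, where the term with $X_{t_0}$ is absent and the sum runs over $0<l\le t_1$. Multiplying by further powers of $A\Pi_-$, we obtain
\begin{equation}\label{minus2}
|A^i\Pi_-x_s|_u\le n^C\qquad(s=0\text{ or $s$ big},\ D\le i\le n).
\end{equation}

\emph{Step 5: the explosive part.} Choose a good time $t_2\in[N-D,N)$. Lemma \ref{lem:expl} and \eqref{good} give $|A^{t_2-s}\Pi_+x_s|_u\le n^C$ for $1\le s\le t_2$. Subtracting these vectors from $\Pi_+X_{t_2}$ gives the same bound for $s=0$. After multiplication by negative powers of $A$ on the range of $\Pi_+$,
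\begin{equation}\label{plus1}
|A^i\Pi_+x_s|_u\le n^C\qquad(s,i\ge0,\ s+i\le N-D).
\end{equation}
There is a big time, and it is smaller than $N-2D$. Using it as $s$ in \eqref{plus1} yields
\begin{equation}\label{plus2}
\sigma|A^i\Pi_+\iota|_u\le n^C\qquad(0\le i\le D).
\end{equation}

\emph{Step 6: conclusion.} In the first block the terms of \eqref{terms} are $u'A^{t-1-s}x_s$ with $0\le s<t$. By \eqref{minus1}--\eqref{plus1}, such a term is bounded by $n^C$ unless $t-1-s<D$ and $s$ is big or zero. There is at most one such $s$. The second block has no big times. There \eqref{minus1} and \eqref{plus2} bound all terms except the first.
\end{proof}

\begin{lemma}\label{lem:cover}
For each block $(b,\bar b]$ there is a list of at most $n^C$ random vectors, called candidates. Each candidate is a Borel function of $X_b$ and $(e_s)_{s\in J}$, where $J$ is a non-random set of at most $p$ times in the block which depends on the candidate. On $\mathcal E\cap\mathcal E_I$, every $u$ with $V_I(u)\le R$ has a candidate $\tilde u$ such that
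\begin{enumerate}[label=(\roman*)]
\item for each $t$ in the block, either $|d_t(u)-d_t(\tilde u)|\le1/n$, or these two numbers have the same sign and moduli larger than one;
\item $|\omega(\psi_j(u))-\omega(\psi_j(\tilde u))|\le1/n$ for $1\le j\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following affine functions of $u$, where $i$ runs through the integers:
\begin{itemize}
\item each term of \eqref{terms} minus $i/n^2$, for $t$ in the block and $|i|\le2n^3M$;
\item $\psi_j(u)-\omega^{-1}(i/n)$, for $j\le m$ and $|i|<n$;
\item the coordinates of $u$.
\end{itemize}
There are at most $n^C$ of them. The coefficients of each depend only on $X_b$ and at most one innovation. For every choice of $p$ functions, take as a candidate their common zero if it exists and is unique, and $0$ otherwise.

Given $u$, impose on each function those of the inequalities ``$\ge0$'' and ``$\le0$'' which hold at $u$. This defines a non-empty polyhedron. It lies in an orthant and hence has a vertex $\tilde u$, which is a candidate. Property (ii) is immediate.

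In passing from $u$ to $\tilde u$, a term of modulus at most $2nM$ changes by at most $n^{-2}$. If all terms of $d_t(u)$ are of this kind, the first alternative in (i) holds. Otherwise one term has modulus at least $2nM$ and the same sign at $u$ and $\tilde u$. By Lemma \ref{lem:terms} the other terms have modulus at most $M+n^{-2}$ at both points, and the second alternative holds.
\end{proof}

The next lemma identifies the drift. Let $t-m,\dots,t$ belong to the regime, and let $\E_t$ and $P_t$ denote integration over $e_{t-m},\dots,e_t$ with $u$ and $X_{t-m-1}$ held fixed. Write
\[
s_t=\sgn(e_t+d_t),\qquad w_t=\sum_{i=0}^m\chi(d_{t-i})^2,\qquad\bar w_t=\E_tw_t .
\]

\begin{lemma}\label{lem:drift}
For $1\le j\le m$,
\begin{enumerate}[label=(\roman*)]
\item $\nu(\psi_j)\le8\bar w_t$;
\item $|\E_t[s_ts_{t-j}]-\gamma\omega(\psi_j)|\le C\bar w_t^{(1+\kappa)/2}$;
\item $\E_t(s_ts_{t-j}-\xi_t\xi_{t-j})^2\le C\bar w_t^{1/2}$;
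\item $P_t(|e_t+d_t|\le1/n)\le C(n^{-1}+\bar w_t^{(1+\kappa)/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H(x)=\E\sgn(e_1+x)=1-2F(-x)$. By Assumption \ref{a2}, for all real $x$,
\begin{equation}\label{H}
|H(x)-\gamma\chi(x)|\le C|\chi(x)|^{1+\kappa},\qquad P(\sgn(e_1+x)\ne\xi_1)=\tfrac12|H(x)|\le C|\chi(x)| .
\end{equation}
Together with Jensen's inequality, this gives (iii). It also gives (iv), because $2P(|e_1+x|\le1/n)=H(x+1/n)-H(x-1/n)$.

Put $e=e_{t-j}$, $\psi=\psi_j$ and $z=d_t-\psi e$. Since $d_t=u'A^mX_{t-m-1}+\sum_{i=1}^m\psi_ie_{t-i}$, the pair $(z,d_{t-j})$ is independent of $e$. Let $e^\circ$ be an independent copy of $e$. Given $e$, it has the opposite sign with probability $1/2$, and then $|e-e^\circ|\ge|e|$. As $|\chi|$ is subadditive,
\[
\tfrac12\nu(\psi)\le\E\chi(\psi(e-e^\circ))^2\le4\E_t\chi(z+\psi e)^2\le4\bar w_t .
\]
This proves (i). It also shows that $\E_t\chi(z)^2\le2\bar w_t+2\nu(\psi)\le C\bar w_t$.

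For (ii) we use $|\chi(x+z)-\chi(x)-\chi(z)|\le C\{\chi(x)^2+\chi(z)^2\}$, which holds because the left-hand side is bounded and vanishes for $|x|,|z|\le1/2$. Integrating first over $e_t$ and using \eqref{H}, we get
\[
\E_t[s_ts_{t-j}]=\E_t[H(d_t)s_{t-j}]
=\gamma\E_t[\chi(z)s_{t-j}]+\gamma\E_t[\chi(\psi e)s_{t-j}]+O(\bar w_t^{(1+\kappa)/2}).
\]
By independence, the first expectation on the right equals $\E_t[\chi(z)H(d_{t-j})]$, which is $O(\bar w_t)$ by the Cauchy--Schwarz inequality. For the second, note that $\E_t[\chi(\psi e)\xi_{t-j}]=\omega(\psi)$ and that $s_{t-j}\ne\xi_{t-j}$ implies $|e|\le|d_{t-j}|$. Therefore
\begin{align*}
|\E_t[\chi(\psi e)s_{t-j}]-\omega(\psi)|&\le2P_t(|d_{t-j}|>1)+2|\chi(\psi)|P_t(s_{t-j}\ne\xi_{t-j})\\
&\le2\bar w_t+C|\chi(\psi)|\bar w_t^{1/2}\le C\bar w_t,
\end{align*}
by \eqref{nu} and (i). Since $\bar w_t\le m+1$, part (ii) follows.
\end{proof}

\begin{lemma}\label{lem:unif}
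There is an event $\mathcal E_I^*$ of probability at least $1-CR^3/N$ such that, on $\mathcal E\cap\mathcal E^*_I$, the following hold for all $u$ with $V_I(u)\le R$ and all intervals $I_0\subset I$:
\begin{gather}
\Big|\sum_{t\in I}\chi(d_t)\xi_t\Big|\le C\sqrt{RL},\label{u1}\\
\sum_{t\in I}\{|e_t+\chi(d_t)|-|e_t|\}\ge cV_I(u)-C\sqrt{RL},\label{u2}\\
\nu(\|u\|)+\max_{j\le m}\nu(\psi_j)\le CR/N,\label{u3}\\
\Big\|\sum_{t\in I_0}\{g_t(\theta-u)-\zeta_t-\mu_\theta(u)\}\Big\|\le C|I_0|^{(1-\kappa)/2}R^{(1+\kappa)/2}.\label{u4}
\end{gather}
\end{lemma}

\begin{proof}
Fix a block $(b,\bar b]$ and a candidate $\tilde u$ with index set $J$. In this proof $\tilde d_t$, $\tilde s_t$, $\tilde\psi_j$, $w_t$ and $\bar w_t$ are evaluated at $\tilde u$. Let $\mathcal G_t$ be generated by $X_b$, $(e_s)_{s\in J}$ and $e_{b+1},\dots,e_t$. Call $t$ in the block \emph{ordinary} if $t-m>b$ and $[t-m,t]\cap J=\emptyset$. All but at most $m+p(m+1)$ times in the block are ordinary. For ordinary $t$, the operator $\E_t$ is the conditional expectation given $\mathcal G_{t-m-1}$.

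For $|x|\le1$ we have $\E(|e_1+x|-|e_1|)=\int_0^xH(z)\,dz\ge c_0x^2$ with a constant $c_0>0$. Let $\eta_t$ be any of the bounded, $\mathcal G_t$-measurable variables
\begin{gather*}
w_t,\qquad\chi(\tilde d_t)\xi_t,\qquad|e_t+\chi(\tilde d_t)|-|e_t|-c_0\chi(\tilde d_t)^2,\\
\tilde s_t\tilde s_{t-j}-\xi_t\xi_{t-j}\quad(j\le m),\qquad\mathbb I(|e_t+\tilde d_t|\le1/n).
\end{gather*}
We use the inequality of \cite{freed}. If $U$ is a sum of martingale differences bounded by $C$, and $W$ is the sum of their conditional variances, then $P(|U|\ge x,\,W\le v)\le2\exp\{-x^2/(2v+2Cx)\}$. Apply it to $\eta_t-\E_t\eta_t$ along each residue class modulo $m+1$, for all positive integers $v\le Cn$, with $x$ a large multiple of $\sqrt{vL}+L$. A union bound shows that, with probability at least $1-1/n$,
\begin{equation}\label{fr}
\Big|\sum(\eta_t-\E_t\eta_t)\Big|\le C\Big\{\Big(L\sum\E_t\eta_t^2\Big)^{1/2}+L\Big\}
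\end{equation}
for both blocks, all candidates and all choices of $\eta_t$, where the sums run over the ordinary times of an arbitrary interval. Let $\mathcal E_I^*$ be the intersection of this event with $\mathcal E_I$.

Now take $u$ with $V_I(u)\le R$ and, in each block, its candidate from Lemma \ref{lem:cover}. Then $|\chi(d_t)-\chi(\tilde d_t)|\le1/n$ in the block, so $\sum w_t\le CR$. Since $\E_tw_t^2\le C\bar w_t$, inequality \eqref{fr} for $\eta_t=w_t$ implies
\begin{equation}\label{wbar}
\sum\bar w_t\le CR .
\end{equation}

The second choice of $\eta_t$ has $\E_t\eta_t=0$, the third has $\E_t\eta_t\ge0$, and both have $\E_t\eta_t^2\le C\bar w_t$. Both are Lipschitz functions of $\chi(\tilde d_t)$. Thus replacing $\tilde u$ by $u$ and restoring the other times changes their sums by at most $C$. Adding the two blocks, we obtain \eqref{u1} and \eqref{u2} from \eqref{fr} and \eqref{wbar}.

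The first block has at least $N/2$ ordinary times. Lemma \ref{lem:drift}(i) and \eqref{wbar} therefore give $\nu(\tilde\psi_j)\le CR/N$. Now \eqref{u3} follows from Lemma \ref{lem:cover}(ii), \eqref{nu} and \eqref{upsi}.

Inequality \eqref{u4} is trivial for $|I_0|\le R$, as its summands are bounded. For $|I_0|>R$ we have, since $\kappa\le1/2$,
\[
\Delta:=|I_0|^{(1-\kappa)/2}R^{(1+\kappa)/2}\ge|I_0|^{1/4}R^{3/4}\ge R .
\]
Let the sums run over the ordinary times of $I_0$ in one block. H\"older's inequality and \eqref{wbar} give
\[
\sum\bar w_t^{(1+\kappa)/2}\le C\Delta,\qquad\Big(L\sum\bar w_t^{1/2}\Big)^{1/2}\le CL^{1/2}(|I_0|R)^{1/4}\le C\Delta .
\]
We combine these bounds with Lemma \ref{lem:drift}(ii)--(iv) and with \eqref{fr} for the last two choices of $\eta_t$. As $\E_t[\xi_t\xi_{t-j}]=0$, the result is
\[
\Big|\sum\{\tilde s_t\tilde s_{t-j}-\xi_t\xi_{t-j}-\gamma\omega(\tilde\psi_j)\}\Big|\le C\Delta,\qquad
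\sum\mathbb I(|e_t+\tilde d_t|\le1/n)\le C\Delta .
\]
By Lemma \ref{lem:cover}(i), $s_t\ne\tilde s_t$ requires $|d_t|>1$ or $|e_t+\tilde d_t|\le1/n$. This happens at no more than $R+C\Delta$ times of $I_0$ in the block. By Lemma \ref{lem:cover}(ii), replacing $\tilde\psi_j$ by $\psi_j$ changes the sum by at most $\gamma$. The times which are not ordinary, and the first $m$ times of $I_0$, contribute at most $C$. This proves \eqref{u4}.
\end{proof}

\begin{lemma}\label{lem:loc}
Suppose in addition that $I\in\mathcal I_n$. On $\mathcal E\cap\mathcal E_I^*$, every $\beta\in\B_n$ satisfies $V_I(\theta-\beta)\le R$.
\end{lemma}

\begin{proof}
Let $u=\theta-\beta$ and suppose that $V_I(u)>R$. By continuity there is $v=\lambda u$ with $0<\lambda<1$ and $V_I(v)=R$. The number $z_t=\chi(v'X_{t-1})$ has the sign of $d_t(u)$ and no larger modulus. Monotonicity of $\sgn$ and convexity of the absolute value give
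\[
z_ts_t(\beta)\ge z_t\sgn(e_t+z_t)\ge|e_t+z_t|-|e_t| .
\]
By \eqref{u2}, applied to $v$, the sum in \eqref{Bn} is at least $cR-C\sqrt{RL}$. Since $R/L\to\infty$, this exceeds $R^{3/4}L^{1/4}$, and so $\beta\notin\B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The lengths of the intervals in $\mathcal I_n$ decrease geometrically. Hence $\sum_{I\in\mathcal I_n}R^3/|I|\le CR^3/k_n\le CL^{-2}$, and w.p.a.1 the event $\mathcal E$ and all events $\mathcal E_I^*$, $I\in\mathcal I_n$, occur. We have $s_t(\beta_0)=\xi_t$ for $t\geq1$ and $\sqrt{RL}=o(R^{3/4}L^{1/4})$, so \eqref{u1} shows that $\beta_0\in\B_n$. The other assertions follow from Lemma \ref{lem:loc} and \eqref{u3} with $I=(0,n]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We compare $2P_{n,k}$ with a quadratic form and then find the limits for $Z_{n,k}$. Let $\bar g_I$ and $\bar\zeta_I$ be the averages of $\hat g_t$ and $\zeta_t$ over $I$, and put
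\begin{equation}\label{Zhat}
\begin{split}
\hat Z_{n,k}&=\frac{k(n-k)}n\|\bar g_{(0,k]}-\bar g_{(k,n]}\|^2\\
&=\min_\mu\big\{k\|\bar g_{(0,k]}-\mu\|^2+(n-k)\|\bar g_{(k,n]}-\mu\|^2\big\}.
\end{split}
\end{equation}
The minimum is attained at $\mu=\bar g_{(0,n]}$. Replacing $\hat g_t$ by $\zeta_t$ turns $\hat Z_{n,k}$ into $Z_{n,k}$.

\begin{lemma}\label{lem:el}
Let $\B_n\ne\emptyset$. Then $P_{n,k}\ge\hat Z_{n,k}/(16m)$. If $\eta$ is sufficiently small and
\begin{equation}\label{eta}
\|\bar g_I\|\le\eta,\qquad\Big\|\frac1{|I|}\sum_{t\in I}\hat g_t\hat g_t'-I_{m\times m}\Big\|\le\eta
\end{equation}
for $I=(0,k]$ and $I=(k,n]$, then $|2P_{n,k}-\hat Z_{n,k}|\le C\eta\hat Z_{n,k}$.
\end{lemma}

\begin{proof}
We have $\|\hat g_t-\mu\|^2\le4m$. Insert $\lambda=(\bar g_I-\mu)/(8m)$ in \eqref{dual} and use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives
\begin{equation}\label{ellow}
l_I(\mu)\ge|I|\,\|\bar g_I-\mu\|^2/(16m),
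\end{equation}
and the first claim follows from \eqref{Zhat}.

Assume \eqref{eta}, and let $\|\mu\|=O(\eta)$. For $\|\lambda\|\le3\|\bar g_I-\mu\|$, Taylor's formula gives
\[
\frac1{|I|}\sum_{t\in I}\log\{1+\lambda'(\hat g_t-\mu)\}=\lambda'(\bar g_I-\mu)-\tfrac12\|\lambda\|^2\{1+O(\eta)\}.
\]
If $\mu\ne\bar g_I$, this concave function is negative on the boundary of the ball and zero at its centre. Its global maximum is therefore attained in the ball, and
\begin{equation}\label{elq}
2l_I(\mu)=|I|\,\|\bar g_I-\mu\|^2\{1+O(\eta)\}.
\end{equation}
For $\mu=\bar g_I$ both sides vanish. Taking $\mu=\bar g_{(0,n]}$ shows that $P_{n,k}\le Cn\eta^2$. One of the two intervals has length at least $n/2$, so by \eqref{ellow} the infimum defining $P_{n,k}$ may be restricted to $\|\mu\|\le C\eta$. The second claim now follows from \eqref{elq} and \eqref{Zhat}.
\end{proof}

The next lemma follows the standard route described in \cite{ch}. We use two published results.
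\begin{enumerate}[label=(\Alph*)]
\item A bounded, centred, stationary, $m$-dependent sequence of random vectors with identity long run covariance matrix can be redefined, together with a standard Brownian motion $B$, so that its $k$th partial sum equals $B(k)+O(k^{1/2-\lambda})$ almost surely, for some $\lambda>0$. This is a special case of Theorem 4 in \cite{kp}.
\item For an $m$-dimensional standard Brownian motion $B$ and $\tau\to\infty$,
\[
P\Big(a(\tau)\sup_{1\le t\le e^\tau}t^{-1/2}\|B(t)\|-b(\tau)\le x\Big)\to\exp(-e^{-x})
\]
[see \cite{de} for $m=1$ and Section 2 of \cite{hor} in general].
\end{enumerate}

\begin{lemma}\label{lem:Z}
The limits \eqref{weak} and \eqref{de} hold if $2P_{n,k}$ is replaced by $Z_{n,k}$ in \eqref{stat}. Moreover, uniformly in $1\le k<n$,
\begin{equation}\label{lil}
\frac{\|S_k\|^2}k+\frac{\|S_n-S_k\|^2}{n-k}+Z_{n,k}=O_p(1)\log\log\frac{n^2}{k(n-k)} .
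\end{equation}
\end{lemma}

\begin{proof}
For fixed $j$ the products $\xi_t\xi_{t-j}$ are independent fair signs. Hoeffding's maximal inequality therefore gives $P(\max_{k\le N}\|S_k\|^2>xN)\le2me^{-x/(2m)}$. Use this with $N=2^{-i}n$ and $x=x_0\log(i+2)$, sum over $i\ge0$, and let $x_0\to\infty$. This bounds the first term in \eqref{lil}. The second is treated in the same way. The third is at most the sum of the first two, as is seen by taking $\mu=0$ in the analogue of \eqref{Zhat}.

The $\zeta_t$ are bounded, stationary, $m$-dependent and uncorrelated, with identity covariance matrix. Hence (A) applies to this sequence and to its time reversal. In particular $n^{-1/2}S_{\lfloor nr\rfloor}$ converges weakly to $B(r)$, which gives \eqref{weak} when $r$ is restricted to $[\varepsilon,1-\varepsilon]$. As $\varepsilon\to0$, the remaining values of $r$ are negligible by Assumption \ref{a5}. Here we use \eqref{lil} for the statistic and the law of the iterated logarithm for the limit.

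We turn to \eqref{de}. For $n/L\le k\le n-n/L$, \eqref{lil} gives $Z_{n,k}=O_p(\log\log L)$ uniformly, so that $a(L)\max Z_{n,k}^{1/2}-b(L)\plim-\infty$ on this range. Uniformly in $k_n\le k\le n/L$,
\[
Z_{n,k}^{1/2}=\{1+O(1/L)\}\{k^{-1/2}\|S_k\|+O_p(L^{-1/2})\}.
\]
We apply (A), the bound $k_n\ge L^8$, and the almost sure bound $O(\sqrt{\log k})$ for the oscillation of $B$ on $[k,k+1]$. They show that the maximum of $Z_{n,k}^{1/2}$ over this range may be replaced by $\sup_{k_n\le t\le n/L}t^{-1/2}\|B(t)\|$, with an error $o_p(1/a(L))$. By Brownian scaling, (B) applies with $\tau=\log\{n/(Lk_n)\}$. Since $\tau/L\to1$, we have $b(\tau)-b(L)\to0$ and $a(L)\{a(\tau)-a(L)\}\to0$. The normalized maximum over this range thus has the limit $\exp(-e^{-x})$.

The same argument applies at the right end of the sample. The two maxima are asymptotically equivalent to functions of $(\zeta_t)_{t\le n/L}$ and $(\zeta_t)_{t>n-n/L}$, which are independent. This gives the limit $\exp(-2e^{-x})$.
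\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\hat u=\beta_0-\hat\beta_n$. By Theorem \ref{thm1}, w.p.a.1 this vector is defined and $V_{(0,n]}(\hat u)\le R$. Then \eqref{u4} gives, for every interval $I\subset(0,n]$,
\begin{equation}\label{means}
\|\bar g_I-\bar\zeta_I-\mu_{\beta_0}(\hat u)\|\le C(R/|I|)^{(1+\kappa)/2}.
\end{equation}
The vector $\mu_{\beta_0}(\hat u)$ does not depend on $I$ and cancels in $\bar g_{(0,k]}-\bar g_{(k,n]}$. Since $k(n-k)/n\le\min(k,n-k)$, we obtain
\[
\max_{k_n\le k\le n-k_n}|\hat Z_{n,k}^{1/2}-Z_{n,k}^{1/2}|\le Ck_n^{-\kappa/2}R^{(1+\kappa)/2}\le CL^{-2}L^{3/2}=CL^{-1/2}.
\]
As $\max_kZ_{n,k}=O_p(\log L)$ by \eqref{lil}, it follows that $\max|\hat Z_{n,k}-Z_{n,k}|\plim0$ on this range.

By \eqref{nu} and \eqref{u3}, $\|\mu_{\beta_0}(\hat u)\|\le C(R/n)^{1/2}$. Together with \eqref{means} and \eqref{lil}, this shows that $\|\bar g_I\|=O_p(L^{-3})$ uniformly over $I=(0,k]$ and $I=(k,n]$ with $k_n\le k\le n-k_n$. The matrix $|I|^{-1}\sum_{t\in I}\hat g_t\hat g_t'$ has unit diagonal. For $i\neq j$, its $(i,j)$ entry differs from coordinate $|i-j|$ of $\bar g_I$ by at most $2m/|I|$. Hence \eqref{eta} holds w.p.a.1 for all these $k$ with $\eta=1/L$, and Lemma \ref{lem:el} gives \eqref{approx}.

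The function $h$ is bounded, so \eqref{weak} follows from \eqref{approx} and Lemma \ref{lem:Z}. That lemma also shows that $\max Z_{n,k}^{1/2}/a(L)\plim1$. By \eqref{approx}, therefore, $T_n^{1/2}-\max Z_{n,k}^{1/2}=o_p(1/a(L))$, and \eqref{de} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Choose $N=\lfloor2^{-i}n\rfloor$ with $n^*/2\le N\le n^*$. The intervals $I_1=(0,N]$ and $I_2=(n-N,n]$ belong to $\mathcal I_n$ and lie in the first and second regime, respectively. W.p.a.1, Lemmas \ref{lem:unif} and \ref{lem:loc} apply to both. Both statistics are infinite when $\B_n=\emptyset$, so suppose that $\B_n\ne\emptyset$ and put $u^{(i)}=\theta_i-\hat\beta_n$. Then $V_{I_i}(u^{(i)})\le R$ for $i=1,2$.

Since $\delta_n\le2\max_i\|u^{(i)}\|$, inequalities \eqref{u3} and \eqref{nu} give $\nu(\delta_n)\le CR/n^*$. Under the condition of (i) this is impossible for large $n$. Hence $\B_n=\emptyset$ w.p.a.1, which proves (i).

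For the other parts, let $\psi_j^{(i)}$ denote $\psi_j(u^{(i)})$, computed in regime $i$. By \eqref{u3} and \eqref{nu}, $\|u^{(i)}\|\le1$ and $|\psi_j^{(i)}|\le1$ for $j\le m$. Put $\phi_\theta(z)=1-\sum_l\theta^{(l)}z^l$. The $l$th coordinate of $\sum_{j\ge1}A^{j-1}\iota z^j$ is $z^l/\phi_\theta(z)$. We therefore have the identities of formal power series
\[
1+\sum_{j\ge1}\psi_j^{(i)}z^j=\frac{\phi_{\hat\beta_n}(z)}{\phi_{\theta_i}(z)},\qquad
\phi_{\theta_2}-\phi_{\theta_1}=\frac{\phi_{\theta_1}\phi_{\theta_2}}{\phi_{\hat\beta_n}}\sum_{j\ge1}(\psi_j^{(1)}-\psi_j^{(2)})z^j .
\]
The first $p$ coefficients of the last fraction are bounded, so $\delta_n\le C\max_{j\le p}|\psi_j^{(1)}-\psi_j^{(2)}|$. On $[-1,1]$ we have $|\omega(x)-\omega(z)|\ge|x-z|\,\E[|e_1|\mathbb I(|e_1|\le1)]$. Consequently
\[
\|\mu_{\theta_1}(u^{(1)})-\mu_{\theta_2}(u^{(2)})\|\ge c\delta_n .
\]
By \eqref{u4} and $\bar\zeta_{I_i}=O_p(N^{-1/2})$, it follows that $\sqrt N\|\bar g_{I_1}-\bar g_{I_2}\|\ge c\sqrt N\delta_n-O_p(1)$. From \eqref{Zhat},
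\[
\hat Z_{n,N}+\hat Z_{n,n-N}\ge N\sum_{i=1}^2\|\bar g_{I_i}-\bar g_{(0,n]}\|^2\ge\frac N2\|\bar g_{I_1}-\bar g_{I_2}\|^2 .
\]
The first claim of Lemma \ref{lem:el} now yields
\[
\max(P_{n,N},P_{n,n-N})^{1/2}\ge c\sqrt{n^*}\,\delta_n-O_p(1).
\]
This proves (ii), because $b(L)/a(L)=O(\sqrt{\log\log n})$. In case (iii), $h(N/n)$ and $h(1-N/n)$ are bounded away from zero, and the same inequality gives $\tilde T_n\plim\infty$. \qed

\subsection{Proof of Theorem \ref{thm4}}

We work under the first law, so that $y_t=e_t$ for $t\ge1$. The likelihood ratio is
\[
\Lambda_n=\prod_{k^*<t\le n}(1+\eta_t)^2,\qquad\eta_t=\Big\{\frac{f(e_t-\delta_ne_{t-1})}{f(e_t)}\Big\}^{1/2}-1 .
\]
Put $H_t=\int\{\sqrt{f(x-\delta_ne_{t-1})}-\sqrt{f(x)}\}^2dx$. Given the past, $\eta_t$ has mean $-H_t/2$ and second moment at most $H_t$. Moreover $H_t\le C\chi(\delta_ne_{t-1})^2$, so that $\E\sum_{k^*<t\le n}H_t\le Cn^*\nu(\delta_n)\to0$. It follows that $\sum\eta_t\plim0$ and $\sum\eta_t^2\plim0$, and hence $\Lambda_n\plim1$. The total variation distance equals $\E\max(1-\Lambda_n,0)$, which tends to zero. \qed

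\subsection{Proof of Proposition \ref{prop}}

Put $U_I(z)=\sum_{t\in I}s_t(\beta_0+z)\sgn(y_{t-1})$ and $x=U_I(z)/|I|$. The moment function takes only two values, and a direct calculation gives
\[
2l_I^{\rm sw}(\beta_0+z)=|I|\{(1+x)\log(1+x)+(1-x)\log(1-x)\}
\]
for $|x|<1$, and the value $\infty$ for $|x|=1$. This is at least $|I|x^2$, and it equals $|I|\{x^2+O(x^4)\}$ as $x\to0$.

At $z=0$ the summands of $U_I$ are independent fair signs. As a function of $z$, the $t$th summand jumps once, from $1$ to $-1$, at $e_t/y_{t-1}$. These points are almost surely distinct. Since $\beta_0^{-t}y_t$ has a non-zero limit and $\log|e_t|=o(t)$ almost surely, we have $t^{-1}\log|e_t/y_{t-1}|\to-\log\beta_0$.

Fix $r_2<r_3<r_4<1$ and put $z_n=\beta_0^{-r_3n}$. W.p.a.1 the jump points lie outside $[-z_n,z_n]$ for all $t\le r_2n$, and in its interior for all $t>r_4n$. Thus the following statements hold w.p.a.1 for all $k\in[r_1n,r_2n]$.

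For $|z|\le z_n$ we have $U_{(0,k]}(z)=U_{(0,k]}(0)$. By monotonicity,
\[
U_{(k,n]}(z_n)\le U_{(k,r_4n]}(0)-(1-r_4)n\le-(1-r_4)n/2,
\]
and likewise $U_{(k,n]}(-z_n)\ge(1-r_4)n/2$. Hence $l^{\rm sw}_{(k,n]}(\beta_0+z)$ is at least a positive multiple of $n$ for $|z|>z_n$. On the other hand, $U_{(k,n]}$ moves in steps of size two, so $|U_{(k,n]}(z)|\le1$ for some $|z|\le z_n$. It follows that
\[
T_n^{\rm sw}=\max_{r_1n\le k\le r_2n}\frac{U_{(0,k]}(0)^2}{k}+o_p(1),
\]
and Donsker's theorem completes the proof. \qed

\end{document}
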